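\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{Prescribing the decay of $s$-numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be infinite dimensional Banach spaces, and let
$\alpha_m \searrow 0$. We give a short construction of an operator
$T : X \to Y$ whose approximation and absolute numbers satisfy
$$
2 \alpha_m \geq a_m(T) \geq t_m(T) \geq \alpha_m/9
$$
for all $m$, with accompanying lower bounds for the Weyl, Chang, and Hilbert
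numbers. This reproves a theorem of Oikhberg, whose upper bound was
$3\alpha_{\lceil m/6 \rceil}$, and answers his question of whether the shift of
the index can be avoided.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the following problem: given two infinite dimensional Banach
spaces and a sequence decreasing to zero, find an operator between the spaces
whose $s$-numbers are comparable to that sequence.

The {\it approximation}, {\it absolute}, {\it Weyl}, {\it Chang}, and
{\it Hilbert numbers} of $T \in B(X,Y)$ are, respectively,
\begin{align*}
a_m(T) &= \inf \{ \|T-S\| : S \in B(X,Y), \ \rank S < m \}, \\
t_m(T) &= \inf \{ a_m(jTq) : q : \tilde X \to X \text{ a quotient map}, \
   j : Y \to \tilde Y \text{ an isometry} \}, \\
x_m(T) &= \sup \{ a_m(Tu) : u \in B(\ell_2,X), \ \|u\| \leq 1 \}, \\
y_m(T) &= \sup \{ a_m(vT) : v \in B(Y,\ell_2), \ \|v\| \leq 1 \}, \\
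h_m(T) &= \sup \{ a_m(vTu) : u \in B(\ell_2,X), \ v \in B(Y,\ell_2), \
   \|u\| \|v\| \leq 1 \} .
\end{align*}
These are the standard definitions, see \cite{Pie}. (The last three are
misprinted with infima in the arXiv version of \cite{Oik}.) Clearly
$t_m(T) \leq a_m(T)$, and the Gelfand and Kolmogorov numbers lie between these
two. The operator $T$ is {\it approximable} if $a_m(T) \to 0$. We write
$\alpha_m \searrow 0$ for a non-increasing sequence of non-negative numbers with
limit $0$.

The problem is an operator analogue of Bernstein's Lethargy Theorem, and its
history is surveyed in \cite{Aks}. Hutton, Morrell, and Retherford \cite{HMR},
and later Aksoy and Lewicki \cite{AL}, used diagonal operators to prescribe the
approximation numbers for many particular pairs $(X,Y)$. Arbitrary pairs were
treated by Oikhberg \cite[Theorem 1.1]{Oik}. He proved the theorem below with
$3\alpha_{\lceil m/6 \rceil}$ as the upper bound for $a_m(T)$, and asked whether
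one can have $\alpha_m \leq a_m(T) \leq C\alpha_m$. We know of no other proof of
his result. Subsequently, Plichko \cite{Pli} prescribed the Bernstein numbers up
to a constant factor, when $X$ contains uniformly complemented copies of
$\ell_2^n$.

We shall prove:

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be infinite dimensional Banach spaces, real or complex, and let
$\alpha_m \searrow 0$. There is $T \in B(X,Y)$ such that, for all $m \in \N$,
$$
2\alpha_m \geq a_m(T) \geq t_m(T) \geq \frac{\alpha_m}{9}, \qquad
\min\{x_m(T), y_m(T)\} \geq \frac{\alpha_m}{9\sqrt m}, \qquad
h_m(T) \geq \frac{\alpha_m}{9m} .
$$
In particular, $T$ is approximable, and $\|T\| = a_1(T) \leq 2\alpha_1$.
\end{theorem}

Since $2\alpha_m \leq 3\alpha_{\lceil m/6 \rceil}$, this contains
\cite[Theorem 1.1]{Oik}, with all its constants. The operator $9T$ answers the
question above, with $C = 18$.

The theorem is deduced from a statement about a single space. Below, $|\cdot|$ is
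the norm of $\ell_2$, and $P_m$ is the projection of $\ell_2$ onto the span
$\ell_2^m$ of the first $m$ unit vectors $e_1, \ldots, e_m$ (with $P_0 = 0$).

\begin{proposition}\label{prop:root}
Let $Z$ be an infinite dimensional Banach space, and let $\alpha_m \searrow 0$.
There is $V \in B(\ell_2,Z)$ such that, for all $m \in \N$ and $\xi \in \ell_2$,
\begin{equation}\label{eq:root}
\|V(I-P_{m-1})\| \leq \sqrt{2\alpha_m}
\qquad \text{and} \qquad
\|V\xi\| \geq \frac{\sqrt{\alpha_m}}{3} \, |P_m\xi| .
\end{equation}
\end{proposition}

Thus $V$ imitates the diagonal operator on $\ell_2$ with entries
$\sqrt{\alpha_m}$. We take one such operator into $Y$ and another into $X^*$, and
let $T$ be the product of the first with the transpose of the second.

Several ingredients come from \cite{Oik}: almost Euclidean blocks in $Y$ and in
$X^*$, the condition \eqref{eq:blocks} on their lengths, and the use of fact (B)
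below to bound $t_m$. In that paper, however, the lower estimate at a given index
is extracted from one block alone. Isolating the block requires finite rank
operators on $\ell_\infty(\Gamma)$, which are then made weak$^*$ continuous. The
ranks of the earlier blocks are wasted, and this causes the shift of the index
and a case analysis. In our proof the blocks occupy consecutive coordinates, and
all of them contribute, at the cost of summing a geometric series. No auxiliary
operators on $\ell_\infty(\Gamma)$, local reflexivity, or estimates of projection
constants are needed.

Apart from the Hahn--Banach theorem, we rely on two classical facts, both of which
are also used in \cite{Oik}.
\begin{itemize}
\item[(A)] (Dvoretzky \cite{Dvo}; see also \cite{FLM}.) If $Z$ is an infinite
dimensional Banach space, $n \in \N$, and $c > 1$, then there are
$z_1, \ldots, z_n \in Z$ with
$|\xi|/c \leq \|\sum_i \xi_i z_i\| \leq |\xi|$ for all $\xi \in \ell_2^n$.
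\item[(B)] (Krein, Krasnoselskii, and Milman; see
\cite[Chapter IV, Lemma 2.3]{Kato}.) If $E$ and $F$ are finite dimensional
subspaces of a Banach space, and $\dim E > \dim F$, then some $e \in E$ satisfies
$\|e\| = \dist(e,F) = 1$.
\end{itemize}
The proofs are given in Section~\ref{proofs}.

\section{Proofs}\label{proofs}

We begin by combining (A) with Mazur's method of selecting basic sequences (see
\cite[Section 1.a]{LT}). This combination is well known, and we include the
argument for completeness.

\begin{lemma}\label{l:blocks}
Let $Z$ be an infinite dimensional Banach space, $K > 2$, and
$0 = n_0 < n_1 < \ldots$. Put $I_k = \{n_{k-1}+1, \ldots, n_k\}$. There is a
sequence $(z_i)$ in $Z$ such that, for every $k$ and every finitely supported
$\xi$,
\begin{equation}\label{eq:mazur}
\Big\| \sum_{i \in I_k} \xi_i z_i \Big\| \leq
\Big( \sum_{i \in I_k} |\xi_i|^2 \Big)^{1/2} \leq
K \Big\| \sum_{i=1}^\infty \xi_i z_i \Big\| .
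\end{equation}
\end{lemma}

\begin{proof}
Let $c = \sqrt{K/2} > 1$ and $Z_0 = Z$. Given a closed subspace $Z_{k-1}$ of finite
codimension, apply (A) in $Z_{k-1}$ to obtain $(z_i)_{i \in I_k}$. Then choose
finitely many norm one functionals $f \in Z^*$ such that
$\|e\| \leq c \max_f |f(e)|$ for all $e$ in the span of $z_1, \ldots, z_{n_k}$.
Let $Z_k$ be the intersection of their kernels with $Z_{k-1}$.

The first inequality in \eqref{eq:mazur} holds by (A). For the second, put
$z = \sum_i \xi_i z_i$ and $s_k = \sum_{i \leq n_k} \xi_i z_i$, with $s_0 = 0$.
As $z - s_k \in Z_k$, the functionals chosen at step $k$ agree on $s_k$ and $z$.
Hence $\|s_k\| \leq c\|z\|$ for all $k$, and
$(\sum_{i \in I_k} |\xi_i|^2)^{1/2} \leq c \|s_k - s_{k-1}\| \leq 2c^2 \|z\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:root}]
Let $K = 18^{1/4} > 2$, and define $r \in (0,1)$ by $1 + 1/(1-r) = K$. Choose
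$0 = n_0 < n_1 < \ldots$ so that
\begin{equation}\label{eq:blocks}
\alpha_{n_k} \leq r \, \alpha_{n_{k-1}+1} \qquad (k \in \N).
\end{equation}
Take $I_k$ and $(z_i)$ from Lemma~\ref{l:blocks}, and for finitely supported
$\xi$ set
$$
V_0 \xi = \sum_i \sqrt{\alpha_i} \, \xi_i z_i .
$$
By \eqref{eq:blocks} and monotonicity, the values of $\alpha$ at the left
endpoints of the blocks decrease geometrically, as do those at the right
endpoints: $\alpha_{n_k+1} \leq r\alpha_{n_{k-1}+1}$ and
$\alpha_{n_{k+1}} \leq r\alpha_{n_k}$. So, for $m \in I_k$,
\begin{equation}\label{eq:sums}
\alpha_m + \sum_{l > k} \alpha_{n_{l-1}+1} \leq K\alpha_m ,
\qquad
\frac{1}{\alpha_m} + \sum_{1 \leq l < k} \frac{1}{\alpha_{n_l}}
\leq \frac{K}{\alpha_m} ,
\end{equation}
the latter provided $\alpha_m > 0$.

Suppose $P_{m-1}\xi = 0$, and let $\xi^{(l)}$ be the restriction of $\xi$ to
$I_l$. The left half of \eqref{eq:mazur}, the Cauchy--Schwarz inequality, and
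\eqref{eq:sums} give
$$
\|V_0\xi\| \leq \sqrt{\alpha_m} \, |\xi^{(k)}| +
\sum_{l > k} \sqrt{\alpha_{n_{l-1}+1}} \, |\xi^{(l)}|
\leq \sqrt{K\alpha_m} \, |\xi| .
$$
In particular (take $m = 1$), $V_0$ extends continuously to $\ell_2$.

Now let $\xi$ be any finitely supported vector, and let $\alpha_m > 0$. By the
right half of \eqref{eq:mazur},
$\sum_{i \in I_l} \alpha_i |\xi_i|^2 \leq K^2 \|V_0\xi\|^2$ for every $l$. Summing
over the blocks that meet $\{1, \ldots, m\}$, we get
$$
|P_m\xi|^2 \leq
\Big( \frac{1}{\alpha_m} + \sum_{1 \leq l < k} \frac{1}{\alpha_{n_l}} \Big)
K^2 \|V_0\xi\|^2 \leq \frac{K^3}{\alpha_m} \|V_0\xi\|^2 .
$$
Both estimates persist on $\ell_2$ by continuity. As $K^4/2 = 9$, the operator
$V = \sqrt{2/K} \, V_0$ satisfies \eqref{eq:root}. (The second inequality there is
trivial if $\alpha_m = 0$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V : \ell_2 \to Y$ and $W : \ell_2 \to X^*$ satisfy \eqref{eq:root}. Define
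$U : X \to \ell_2$ by $\langle Ux, \eta \rangle = (W\eta)(x)$, where
$\langle \xi, \eta \rangle = \sum_i \xi_i \eta_i$, and put
$$
T = VU .
$$
The operator $VP_{m-1}U$ has rank less than $m$, and
$\|(I-P_{m-1})U\| = \|W(I-P_{m-1})\|$. Therefore
$$
a_m(T) \leq \|V(I-P_{m-1})U\| \leq \|V(I-P_{m-1})\| \, \|W(I-P_{m-1})\|
\leq 2\alpha_m .
$$

For the lower estimates we may assume $\alpha_m > 0$. Fix
$\rho > 3/\sqrt{\alpha_m}$. We claim that
\begin{gather}
|P_m\xi| \leq \rho \|V\xi\| \quad \text{for all } \xi \in \ell_2,
\label{eq:inj} \\
\{ P_m U x : \|x\| < \rho \} \supset \{ \xi \in \ell_2^m : |\xi| \leq 1 \} .
\label{eq:surj}
\end{gather}
The first is part of \eqref{eq:root}. For the second, suppose $\xi \in \ell_2^m$
lies outside the set on the left. That set is convex and balanced, so separation
in $\ell_2^m$ yields a unit vector $\eta \in \ell_2^m$ with
$$
|\xi| \geq |\langle \xi, \eta \rangle| \geq
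\sup_{\|x\| < \rho} |\langle P_m Ux, \eta \rangle| = \rho \|W\eta\| > 1 .
$$

Consider first $x_m$, $y_m$, and $h_m$. For $i \leq m$, use \eqref{eq:surj} to find
$w_i \in X$ with $\|w_i\| < \rho$ and $P_m U w_i = e_i$. By \eqref{eq:inj} and the
Hahn--Banach theorem, there is $g_i \in Y^*$ with $\|g_i\| \leq \rho$ and
$g_i(V\xi) = \xi_i$ for all $\xi \in \ell_2$. Define $u : \ell_2^m \to X$ and
$v : Y \to \ell_2^m$ by $u\xi = \sum_i \xi_i w_i$ and $vy = (g_i(y))_{i \leq m}$.
Then
$$
\|u\|, \|v\| \leq \rho\sqrt m, \qquad P_m U u = I_{\ell_2^m}, \qquad vV = P_m .
$$
An operator of rank less than $m$ on $\ell_2^m$ vanishes at a unit vector, and
one with values in $\ell_2^m$ has range orthogonal to a unit vector. Consequently:
\begin{itemize}
\item $\|Tu\xi\| \geq |\xi|/\rho$ by \eqref{eq:inj}, so $a_m(Tu) \geq 1/\rho$;
\item $vT = P_m U$, so $a_m(vT) \geq 1/\rho$ by \eqref{eq:surj};
\item $vTu = I_{\ell_2^m}$, so $a_m(vTu) = 1$.
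\end{itemize}
As $\ell_2^m$ is $1$-complemented in $\ell_2$, normalizing $u$ and $v$ shows that
$x_m(T), y_m(T) \geq 1/(\rho^2\sqrt m)$ and $h_m(T) \geq 1/(\rho^2 m)$.

It remains to treat $t_m$. Take a quotient map $q : \tilde X \to X$, an isometry
$j : Y \to \tilde Y$, and $S \in B(\tilde X, \tilde Y)$ with $\rank S < m$. Let
$\pi$ be the quotient map of $\tilde Y$ by the closure of $jV(\ker P_m)$, and let
$R = \pi j V$. Then $R = RP_m$, and \eqref{eq:inj} gives
$|\xi| \leq \rho\|R\xi\|$ for $\xi \in \ell_2^m$. Thus $\dim R(\ell_2^m) = m$, and
by (B) there is $\xi \in \ell_2^m$ with
$$
\|R\xi\| = \dist(R\xi, \ran \pi S) = 1 .
$$
Since $|\xi| \leq \rho$, \eqref{eq:surj} provides $\tilde x \in \tilde X$ with
$\|\tilde x\| < \rho^2$ and $P_m U q\tilde x = \xi$. Then
$\pi jTq\tilde x = RP_m Uq\tilde x = R\xi$, and so
$$
\rho^2 \|jTq - S\| \geq \|R\xi - \pi S\tilde x\| \geq 1 .
$$
Hence $t_m(T) \geq 1/\rho^2$. Letting $\rho^2$ decrease to $9/\alpha_m$ gives all
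four lower estimates.
\end{proof}

\end{document}
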